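\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\DD}{{\mathbb D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Eisenstein series and the Schwarz lemma]
{Zeros of Integrals of Eisenstein Series and the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives short proofs of the theorems of Lagarias and Suzuki on the
zeros of Weng's rank $2$ zeta function, of the truncation integrals of the
modular Eisenstein series, and of its constant term. The maximum principle on
a half-disc shows that $y^{1-2s}\xi(2s-1)/\xi(2s)$ has modulus less than $1$
for $y\ge1$ and $\Re(s)>\frac12$, which settles the first two cases. In the
coordinate $w=(1-s)/s$ this function is a self-map of the unit disc, and the
zeros of the constant term are its fixed points. The Schwarz lemma then yields
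the full description of the exceptional zeros, including the threshold
$4\pi e^{-\gamma}$. These proofs use no Hadamard product, no spectral theory,
and no information on zeros of $\zeta(s)$ in the closed critical strip.
\end{abstract}

\maketitle

\section{Introduction}

The completed Eisenstein series of the modular group is defined for $z=x+iy$,
$y>0$ and $\Re(s)>1$ by
$$
E^{\ast}(z,s):=\frac12\,\pi^{-s}\Gamma(s)
\sum_{(m,n)\in\ZZ^2\setminus\{(0,0)\}}\frac{y^s}{|mz+n|^{2s}},
$$
and for other $s$ by continuation. Lagarias and Suzuki \cite{LS} showed that
certain integrals of it in the $z$-variable have all, or all but two, of their
zeros on the critical line $\Re(s)=\frac12$. Our purpose is to give simpler
proofs of their three main theorems. Each integral has a closed form in terms of
$$
\zeta^{\ast}(s):=\pi^{-s/2}\Gamma(s/2)\zeta(s),
$$
and the closed forms, which are visibly invariant under $s\mapsto1-s$, will
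serve as definitions.

Integration against hyperbolic measure over the part $y\le1$ of the standard
fundamental domain produces Weng's rank $2$ zeta function of $\QQ$
(see \cite{We}).

\begin{theorem}\label{th1}
Every zero of
$$
Z_{2,\QQ}(s):=\frac{\zeta^{\ast}(2s)}{s-1}-\frac{\zeta^{\ast}(2-2s)}{s}
$$
has real part $\frac12$.
\end{theorem}

Integration over the region $|x|\le\frac12$, $y\ge T$ produces the truncation
integral $I(T,s)$. Since $Z_{2,\QQ}(s)=-I(1,s)$, the next result contains
Theorem~\ref{th1}.

\begin{theorem}\label{th2}
If $T\ge1$, then every zero of
$$
I(T,s):=-\zeta^{\ast}(2s)\frac{T^{s-1}}{s-1}+\zeta^{\ast}(2-2s)\frac{T^{-s}}{s}
$$
has real part $\frac12$.
\end{theorem}

Finally, integration over the closed horocycle at height $y$ produces the
constant term
$$
a_0(y,s):=\zeta^{\ast}(2s)y^s+\zeta^{\ast}(2-2s)y^{1-s}.
$$

\begin{theorem}\label{th3}
Put $y^{\ast}:=4\pi e^{-\gamma}=7.0555\ldots$, where $\gamma$ is Euler's
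constant.

(1) If $1\le y\le y^{\ast}$, then every zero of $a_0(y,s)$ has real part
$\frac12$.

(2) If $y>y^{\ast}$, then the same is true with exactly two exceptions, which
are simple real zeros $\rho_y\in(\frac12,1)$ and $1-\rho_y$. The function
$y\mapsto\rho_y$ is strictly increasing and tends to $1$ as $y\to\infty$.
\end{theorem}

Let us compare the proofs. In \cite{LS}, Theorem~\ref{th2} is obtained by a
method of P\'olya \cite{Po}: the Hadamard product of
$\xi(s):=\frac12s(s-1)\zeta^{\ast}(s)$ is regrouped and estimated one zero at
a time. Theorem~\ref{th3} receives a separate proof. Its non-real zeros are
handled by the Maass--Selberg relation. Its real zeros are handled by a
convexity estimate for a sum over the zeros of $\xi$, using the fact that
their ordinates exceed $14$ in absolute value.

Here both theorems are deduced from the inequality $|\xi(2s-1)|<|\xi(2s)|$ for
$\Re(s)>\frac12$, which we prove directly from the maximum principle.
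Theorem~\ref{th2} follows at once. For Theorem~\ref{th3} we observe that
$a_0(y,s)=0$ is the fixed point equation of a self-map of the disc. Such a map
has at most one fixed point, and this uniqueness alone forces the exceptional
zero to be real and to move monotonically.

Earlier work on these questions uses a variety of methods. Taylor \cite{Ta}
located the non-real zeros of
$\zeta^{\ast}(s+\frac12)-\zeta^{\ast}(s-\frac12)$ by a counting argument. The
part of Theorem~\ref{th3} concerning non-real zeros is due to Hejhal
\cite[Prop.~5.3(f)]{He}, and Ki \cite{Ki} showed with the Hermite--Biehler
theorem that these zeros are simple. Suzuki \cite{Su1} gave a second proof of
Theorem~\ref{th3}. M\"uller \cite{Mu} derived it from the spectral theory of
the cut-off Laplacian and the bound $\lambda_1>\frac14$ for the modular
surface. General functions $h(s)\pm h(1-s)$ were studied by Vel\'asquez
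Casta\~n\'on \cite{Ve}, using the argument principle and Littlewood's lemma,
and by Klinger-Logan \cite{KL}, using Friedrichs extensions.

Several of our ingredients are borrowed. The inequality above is the one used
in \cite[\S2]{LS}. The idea of deriving such inequalities by a
Phragm\'en--Lindel\"of argument appears in \cite[\S3]{Ve} and
\cite[\S3]{Su3}. What we add is a multiplier that makes the crudest estimates
suffice, and its numerator $1+u^2/R^2$ is the factor known from Carleman's
formula and from Newman's proof of the prime number theorem \cite{Ne}. The
bound of one zero in Lemma~\ref{le1} is also known, and is a special case of
\cite[Theorem~1]{Su2}. We have not found in the literature its proof by fixed
points, or the elementary deduction of all of Theorem~\ref{th3} from it.

Theorems~\ref{th1} and~\ref{th2} are proved in \S2 and Theorem~\ref{th3} in
\S3, without appeal to any of the papers just cited. In \S4, which is not
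needed for these theorems, we recover the simplicity of the zeros on the
critical line. Some remarks are collected in \S5.

\section{Proof of Theorem \ref{th2}}

We use the following textbook facts; see \cite[Chapters I and II]{Ti}.

\begin{enumerate}
\item[(A)] The function $\xi$ is entire, is real on the real axis, and
satisfies $\xi(u)=\xi(1-u)$. Also $\xi(0)=\xi(1)=\frac12$ and
$\xi(2)=\frac{\pi}{6}$.
\item[(B)] For $\Re(u)>1$ one has $\zeta(u)\ne0$ and
$1/\zeta(u)=\sum_{n\ge1}\mu(n)n^{-u}$.
\item[(C)] For $\Re(u)>0$ one has
$(u-1)\zeta(u)=u-u(u-1)\int_1^\infty\{x\}x^{-u-1}\,dx$, where $\{x\}$ is the
fractional part of $x$.
\end{enumerate}

Everything in this paper rests on the next result.

\begin{theorem}\label{th4}
The function
$$
\Theta(u):=\frac{\xi(u)}{\xi(u+1)}
$$
is holomorphic for $\Re(u)\ge0$, is positive for real $u>0$, and satisfies
$|\Theta(u)|<1$ for $\Re(u)>0$.
\end{theorem}

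\begin{proof}
By (B), $\Theta$ has no pole with $\Re(u)>0$. By (A),
$\xi(1+it)=\xi(-it)=\overline{\xi(it)}$ for real $t$, so $|\Theta(it)|=1$
outside a discrete set of $t$. Hence $\Theta$ has no pole on the imaginary
axis, and has modulus $1$ everywhere on it.

For $\sigma:=\Re(u)>0$, Euler's beta integral for
$\sqrt{\pi}\,\Gamma(\frac u2)/\Gamma(\frac{u+1}2)$ gives
\begin{equation}\label{factors}
\Theta(u)=\frac{(u-1)\zeta(u)}{u+1}\cdot
\int_{-\infty}^{\infty}\frac{dx}{(1+x^2)^{(u+1)/2}}\cdot
\frac{1}{\zeta(u+1)}.
\end{equation}
All three factors are positive for real $u>0$; for the first one, use (C) when
$u\le1$.

Now put $M:=1+1/\sigma$ and suppose $|u|\ge1$. Since $|u|$ and $|u-1|$ are at
most $|u+1|$, (C) bounds the modulus of the first factor by
$1+|u|/\sigma\le|u|M$. The second is bounded by
$2+2\int_1^\infty x^{-\sigma-1}dx=2M$, and by (B) the third is bounded by
$\sum n^{-\sigma-1}\le M$. Thus
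\begin{equation}\label{crude}
|\Theta(u)|\le2|u|M^3 .
\end{equation}

Let $R\ge256$. On the half-disc $\Re(u)\ge0$, $|u|\le R$ consider the
holomorphic function
$$
q_R(u):=\frac{1+u^2/R^2}{1+u/\sqrt R}.
$$
On the diameter $|q_R|\le1$, so $|\Theta q_R^3|\le1$ there. On the arc $|u|=R$,
$\sigma>0$, the numerator equals $(u+\bar u)/\bar u$ and has modulus
$2\sigma/R$, while the denominator has modulus at least $(1+\sigma)/\sqrt R$.
So $|q_R|\le2/(M\sqrt R)$ on the arc, and \eqref{crude} gives
$$
|\Theta(u)q_R(u)^3|\le2RM^3\cdot\frac{8}{M^3R^{3/2}}=\frac{16}{\sqrt R}\le1 .
$$
By the maximum principle $|\Theta q_R^3|\le1$ on the whole half-disc. For fixed
$u$ we have $q_R(u)\to1$ as $R\to\infty$, so $|\Theta(u)|\le1$ for $\Re(u)>0$.
Since $\Theta(1)=3/\pi<1$, the maximum principle shows that the inequality is
strict.
\end{proof}

\noindent{\bf Remark.}
A reader willing to quote the Hadamard product of $\xi$ can reach the
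inequality about as quickly. The gain here is that nothing comparable is
quoted. We need neither the factorization theorem, nor the order of $\xi$, nor
Stirling's formula. Since $q_R^3$ absorbs the blow-up of \eqref{crude} as
$\sigma\to0$, we do not even need to know that $\zeta(1+it)\ne0$.

\begin{proof}[Proof of Theorem~\ref{th2}]
Put $u=2s-1$. By (A),
\begin{equation}\label{convert}
\zeta^{\ast}(2s)=\frac{\xi(u+1)}{su},\qquad
\zeta^{\ast}(2-2s)=-\frac{\xi(u)}{(1-s)u},
\end{equation}
and therefore
\begin{equation}\label{Ifactor}
I(T,s)=\frac{\xi(2s)\,T^{s-1}}{s(1-s)(2s-1)}\,\bigl(1-T^{-u}\Theta(u)\bigr).
\end{equation}
In the half-plane $\Re(s)>\frac12$ the first factor has no zero, by (B). For
$T\ge1$ neither has the second, by Theorem~\ref{th4}. The symmetry
$I(T,s)=I(T,1-s)$ excludes zeros with $\Re(s)<\frac12$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

The substitutions
$$
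u=2s-1,\qquad w=\frac{1-s}{s}=\frac{1-u}{1+u}
$$
carry the half-plane $\Re(s)>\frac12$ conformally onto $\Re(u)>0$ and onto the
disc $\DD=\{|w|<1\}$. For $y\ge1$, Theorem~\ref{th4} shows that
$$
\varphi_y(w):=y^{-u}\Theta(u)
$$
is a holomorphic map of $\DD$ into itself, positive on $(-1,1)$. By
\eqref{convert},
\begin{equation}\label{afactor}
a_0(y,s)=\frac{\xi(2s)\,y^s}{(1-s)(2s-1)}\,\bigl(w-\varphi_y(w)\bigr).
\end{equation}
In $\Re(s)>\frac12$ the first factor has no zero. Its only pole there is at
$s=1$, that is $w=0$, and $\varphi_y(0)=3/(\pi y)\ne0$. Hence {\em the zeros of
$a_0(y,s)$ in $\Re(s)>\frac12$ correspond, with multiplicity, to the fixed
points of $\varphi_y$ in $\DD$.}

\begin{lemma}\label{le1}
For $y\ge1$ the function $a_0(y,s)$ has at most one zero with
$\Re(s)>\frac12$. Such a zero is simple and lies in the real interval
$(\frac12,1)$.
\end{lemma}

\begin{proof}
Let $w_0\in\DD$ be a fixed point of $\varphi_y$. Conjugating $\varphi_y$ by an
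automorphism of $\DD$ that sends $w_0$ to $0$, we get a self-map $h$ of $\DD$
with $h(0)=0$. It is not the identity, because $\varphi_y(0)\ne0$. By the
equality case of the Schwarz lemma, $h(z)\ne z$ for $z\ne0$, and $h'(0)\ne1$.
So $w_0$ is the only fixed point, and it is simple because
$\varphi_y'(w_0)=h'(0)$.

Since $\overline{w_0}$ is also a fixed point, $w_0$ is real. Then
$w_0=\varphi_y(w_0)>0$, and $s=1/(1+w_0)$ lies in $(\frac12,1)$.
\end{proof}

To find out when the zero exists, we solve the fixed point equation for $y$.
For $0<u<1$, \eqref{afactor} gives
\begin{equation}\label{solve}
a_0\Bigl(y,\frac{1+u}2\Bigr)=0\quad\Longleftrightarrow\quad
y=Y(u):=\Bigl(\frac{1+u}{1-u}\,\Theta(u)\Bigr)^{1/u}.
\end{equation}

\begin{lemma}\label{le2}
The function $Y$ is an increasing bijection from $(0,1)$ onto
$(y^{\ast},\infty)$.
\end{lemma}

\begin{proof}
Since $\Theta$ is positive on $(0,1]$, the function $Y$ is continuous and tends
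to $\infty$ as $u\to1$. Writing $\Theta(u)=\xi(1-u)/\xi(1+u)$, we see that
$$
\lim_{u\to0}\log Y(u)=2-2\,\frac{\xi'(1)}{\xi(1)}.
$$
The classical formulas $(s-1)\zeta(s)=1+\gamma(s-1)+\cdots$ and
$\frac{\Gamma'}{\Gamma}(\frac12)=-\gamma-\log4$ give
$$
\frac{\xi'(1)}{\xi(1)}
=1-\frac12\log\pi+\frac12\,\frac{\Gamma'}{\Gamma}\Bigl(\frac12\Bigr)+\gamma
=1+\frac{\gamma}{2}-\frac12\log4\pi .
$$
Hence $Y(u)\to4\pi e^{-\gamma}=y^{\ast}>1$ as $u\to0$.

By Lemma~\ref{le1} and \eqref{solve}, $Y$ takes no value $y\ge1$ twice. If we
had $Y(u_0)\le1$ for some $u_0$, then each value in $(1,y^{\ast})$ would be
taken on both sides of $u_0$. So $Y>1$ throughout, and $Y$ is injective. Being
continuous, it is strictly monotone, and the two limits determine its direction
and its range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
By Lemma~\ref{le1} and \eqref{solve}, the zeros of $a_0(y,s)$ with
$\Re(s)>\frac12$ are simple and are exactly the points $\frac12(1+u)$ with
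$0<u<1$ and $Y(u)=y$. By Lemma~\ref{le2} there is no such point for
$1\le y\le y^{\ast}$. For $y>y^{\ast}$ there is exactly one, namely
$$
\rho_y=\tfrac12\bigl(1+Y^{-1}(y)\bigr),
$$
and it increases strictly from $\frac12$ to $1$ as $y$ runs from $y^{\ast}$ to
$\infty$. The symmetry $a_0(y,s)=a_0(y,1-s)$ accounts for the half-plane
$\Re(s)<\frac12$.
\end{proof}

\section{Simplicity of Zeros}

The same factorizations control multiplicities on the critical line. The first
assertion below is from \cite[\S4]{LS} and the second from \cite{Ki}.

In this section only, we quote two further classical results. One is the
theorem of Hadamard and de la Vall\'ee Poussin \cite[Chapter III]{Ti}, by which
$\xi(1+it)\ne0$ for real $t$. The other is the following case of Julia's lemma
(see \cite{Bo}). Let $\varphi:\DD\to\DD$ be holomorphic, and suppose it extends
holomorphically to a boundary point $a$ with $\varphi(a)=a$ and
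$\varphi'(a)=1$. Then $P\circ\varphi\ge P$ on $\DD$, where
$$
P(w):=\Re\,\frac{a+w}{a-w}=\frac{1-|w|^2}{|a-w|^2}.
$$

\begin{theorem}\label{th5}
(1) For $T\ge1$, every zero of $I(T,s)$ is simple.

(2) For $y\ge1$, every non-real zero of $a_0(y,s)$ is simple.
\end{theorem}

\begin{proof}
The zeros in question lie on the critical line, where $\xi(2s)\ne0$. So it is
enough to examine the second factors in \eqref{Ifactor} and \eqref{afactor}.

(1) Suppose that $T^{-u}\Theta(u)=1+c(u-u_0)^m+\cdots$ with $\Re(u_0)=0$,
$c\ne0$ and $m\ge2$. Choose $|\theta|<\pi/2$ with $\Re(ce^{im\theta})>0$. Then
$T^{-u}\Theta(u)$ has real part greater than $1$ at $u=u_0+re^{i\theta}$ for
small $r>0$, contrary to Theorem~\ref{th4}.

(2) A multiple non-real zero gives a non-real point $a$ with $|a|=1$,
$\varphi_y(a)=a$ and $\varphi_y'(a)=1$. By Julia's lemma the harmonic function
$P\circ\varphi_y-P$ is nonnegative. On $(-1,1)$ the function $P$ is positive
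and tends to $0$ at both ends, so it attains a maximum at some point $x$. As
$\varphi_y(x)$ also lies in $(-1,1)$, the harmonic function vanishes at $x$,
and hence identically. In the half-plane coordinate $(a+w)/(a-w)$ the map
$\varphi_y$ is therefore a vertical translation, so it is an automorphism of
$\DD$. Its unique zero must be real, by conjugation symmetry. This contradicts
the positivity of $\varphi_y$ on $(-1,1)$.
\end{proof}

\section{Concluding Remarks}

Lagarias and Suzuki \cite[\S5]{LS} asked for an explanation of the hypothesis
$y\ge1$ and of the exceptional zeros. The proof above offers one in terms of
function theory. The hypothesis says that $|y^{-u}|\le1$ in the right
half-plane, and the exceptional zero is the interior fixed point of the
resulting self-map $\varphi_y$. The boundary point $w=1$, which corresponds to
$s=\frac12$, is fixed for every $y$, and the computation in Lemma~\ref{le2}
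gives
$$
\varphi_y'(1)=1+\tfrac12\log(y/y^{\ast}).
$$
Thus the interior fixed point exists exactly when this boundary fixed point is
repelling.

The fixed point equation $w=y^{-u}\Theta(u)$ also shows how fast $\rho_y$
approaches $1$. Once $u\ge\frac12$ we have $1-u=(1+u)w\le2y^{-1/2}$, so
$y^{1-u}\to1$, and
$$
1-\rho_y=\rho_y\,w\sim\frac{3}{\pi y}\qquad(y\to\infty).
$$

Weng's zeta functions of higher rank are sums of more than two terms. We do not
know whether their zeros can be treated in a similar way.

\end{document}
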